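\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\allowdisplaybreaks

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryA}{Corollary A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Critical Norm Blow-up]{Critical Norm Blow-up for Heat Equations with Superpolynomial Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the critical norm question of Brezis and Cazenave for semilinear heat equations whose nonlinearity $f$ grows faster than every power. In dimensions $n\ge3$ we show that the integral of $|f'(u)|^{n/2}$ is unbounded near every interior blow-up point of a nonnegative solution. No upper bound is placed on the growth of $f$, and nothing is assumed about the symmetry or the blow-up rate of the solution. For $f(u)=\e^u$ we prove in every dimension that $\e^{u(x,t)}\ge c/(T-t+|x-a|^2)$ near a blow-up point $a$. The critical integral is therefore at least a multiple of $|\log(T-t)|$ at all times close to $T$. This rate is optimal for $3\le n\le9$.
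\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^n$ be open and let $u$ be a classical solution of
\begin{equation}\tag{NHE}\label{eq:nhe}
u_t=\Delta u+f(u)\qquad\text{in }\Omega\times(0,T)
\end{equation}
which becomes unbounded as $t\uparrow T<\infty$. We ask whether the \emph{critical integral}
\begin{equation}\label{eq:crit}
\int|f'(u(x,t))|^{n/2}\dd x
\end{equation}
must become unbounded too.

For $f(u)=u^p$ this integral is a multiple of $\|u(t)\|_{q_c}^{q_c}$, where $q_c=n(p-1)/2$. In that form the question was posed by Brezis and Cazenave \cite{BC}. For the Frank-Kamenetskii nonlinearity $f(u)=\e^u$ of combustion theory \cite{BE}, it is the scale-invariant integral of $\e^{nu/2}$. Other nonlinearities of faster than polynomial growth have no scaling. Nevertheless, Fujishima and Ioku \cite{FI} showed that the exponent $n/2$ in \eqref{eq:crit} still separates local existence from nonexistence. To our knowledge the question has not been answered for general solutions with any such $f$, the exponential included.

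The proofs for powers rescale the solution about a blow-up point and study the limit. For $\e^u$ the rescaled solutions might tend to $-\infty$, while the reaction term survives as a measure on a set of codimension two. For other nonlinearities the exact monotonicity formula is lost as well.

\subsection{Overview of the Main Results}

Put $F(u)=\int_u^\infty\dd v/f(v)$. Our growth assumption is that $f'(u)F(u)\to1$ as $u\to\infty$. It holds for $\exp(u^p)$ with $p>0$, for iterated exponentials, and for functions growing as fast as we please.

\medskip\noindent
{\bf Theorem A and Corollary A (outline).} \emph{Let $n\ge3$. A local bound on \eqref{eq:crit}, uniform in time, implies a pointwise bound on a nonnegative solution. Hence \eqref{eq:crit} is unbounded on every neighbourhood of an interior blow-up point.}

\medskip
For the exponential we obtain divergence along all times, with a logarithmic rate.

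\medskip\noindent
{\bf Theorem B and Corollary B (outline).} \emph{Let $n\ge1$ and $f(u)=\e^u$. If $a\in\Omega$ is a blow-up point of a solution of the Cauchy or Dirichlet problem, then near $(a,T)$}
\[
\e^{u(x,t)}\ge\frac{c}{T-t+|x-a|^2},\qquad
\int_{B_r(a)}\e^{nu(x,t)/2}\dd x\ge c\,|\log(T-t)|.
\]

\medskip
Both proofs start from Duhamel's formula. Discarding the heat released in the last $s$ units of time leaves a minorant $L_s$ of $u$ which varies little on the length scale $\sqrt s$. We compare $L_s$ with the ODE solution $F^{-1}(s)$, and call a scale $s$ \emph{cold} if $L_s$ lies far below it. The main step is to show that almost no heat is released at a cold scale. It follows that around a high peak of $u$, every small scale larger than the peak stays close to the ODE level. Each such scale then contributes a fixed amount to \eqref{eq:crit}.

In Theorem A the main step follows from H\"older's inequality, because $n/2>1$. In Theorem B no bound on \eqref{eq:crit} is available. There we exclude concentration in codimension two by a Pohozaev identity and a covering argument.

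For general $f$ our conclusion is unboundedness, not convergence to infinity, and we do not treat $n\le2$. We do not consider blow-up on $\partial\Omega$.

\subsection{Background}

For powers, early results concerned radially decreasing solutions; see \cite{FM}. Mizoguchi and Souplet \cite{MS} proved that the critical norm diverges whenever the blow-up is of type I, that is, of the ODE rate. At the Sobolev exponent $p=(n+2)/(n-2)$ there are type II solutions, such as those of \cite{Sch}, whose critical norm stays bounded. For $p$ above the Sobolev exponent, Miura and Takahashi removed the type I assumption. They obtained first unboundedness \cite{MT1} and then divergence \cite{MT2}. Barker, Miura and Takahashi \cite{BMT} gave an iterated logarithmic rate, and the optimal rate under an additional bound in weak $L^{q_c}$.

Blow-up for rapidly growing nonlinearities without scale invariance has been studied recently in \cite{Ch,FII,Ic}. These works describe solutions which are of type I or have additional structure, such as radial symmetry.

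We borrow several known devices. Peaks are selected by the doubling argument of \cite{PQS}. The weighted energy and the differential inequality for the weighted $L^2$ norm go back to Giga and Kohn \cite{GK}; see \cite{BE} for the exponential case. Our covering argument follows the quantitative stratification of Cheeger and Naber \cite{CN,CHN}. Lemma~\ref{lem:poh} reflects the fact, familiar from the planar Liouville equation \cite{BM,LS}, that a concentration point carries mass at least $8\pi$ rather than $4\pi$. Bounding a critical norm from below by summing over annuli is also the last step in \cite{BMT,Tao}.

\section{Preliminaries}

We write $z=(x,t)$ and
\[
d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\},\qquad Q_r(z)=B_r(x)\times(t-r^2,t].
\]
A point $a\in\Omega$ is a \emph{blow-up point} if $u(z_j)\to\infty$ for some $z_j\to(a,T)$. The heat kernel is $G_s(x)=(4\pi s)^{-n/2}\e^{-|x|^2/4s}$, and $S(s)$ denotes convolution with $G_s$. We shall use
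\begin{equation}\label{eq:gauss}
G_s=2^{n/2}\e^{-|x|^2/8s}G_{2s},\qquad \sqrt s\,|\nabla G_s|+s|\Delta G_s|\le CG_{2s}.
\end{equation}

\subsection{The Nonlinearity}

We assume throughout:
\begin{itemize}[leftmargin=3em]
\item[{\bf (G)}] $f\in C^1([0,\infty))$ is nonnegative, $f(u)>0$ and $F(u)<\infty$ for large $u$, and $f'(u)F(u)\to1$ as $u\to\infty$.
\end{itemize}
Then $f'(u)\to\infty$. Fix $u_*$ such that $f>0$ and $|f'F-1|\le1/4$ on $[u_*,\infty)$, and $f\le f(u_*)$ on $[0,u_*]$. Put $s_*=F(u_*)$ and
\[
V(u)=1/F(\max\{u,u_*\}).
\]
The function $V$ is comparable to $1+|f'|$. For $0<s\le s_*$ define
\[
U(s)=F^{-1}(s),\qquad \kappa(s)=sf(U(s))=-sU'(s),\qquad \eps(s)=\sup_{u\ge U(s)}|f'F-1|.
\]
Thus $\eps\le1/4$, and $\eps(s)\to0$ as $s\to0$. Since $s\kappa'(s)/\kappa(s)=1-(f'F)(U(s))$,
\begin{equation}\label{eq:kappa}
(s/s')^{\eps(s')}\le\frac{\kappa(s')}{\kappa(s)}\le(s'/s)^{\eps(s')},\qquad 0<s\le s'\le s_*.
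\end{equation}
We have $f(u)\le V(u)\kappa(1/V(u))$, with equality for $u\ge u_*$. Hence \eqref{eq:kappa} gives
\begin{equation}\label{eq:fN}
sf(u)\le\kappa(s)\max\{(sV(u))^{3/4},(sV(u))^{5/4}\},\qquad u\ge0,\quad s\le s_*.
\end{equation}
For $f(u)=\e^u$ we take $u_*=0$. Then $s_*=1$, $V(u)=\e^u$, $U(s)=-\log s$, $\kappa\equiv1$ and $\eps\equiv0$.

\subsection{Localisation}\label{sec:loc}

Let $u\ge0$ be a classical solution in a neighbourhood of $\overline B_{4R}\times[t_*,T)$, where $t_*=T-4R^2$. Set
\[
\CC_j=B_{jR}\times[T-jR^2,T).
\]
Fix $\zeta\in C_c^\infty(B_{4R})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{3R}$. Let $\mu=\zeta^2f(u)$ for $t\ge t_*$ and $\mu=0$ for $t<t_*$. We also regard $\mu$ as a measure on space-time.

Duhamel's formula for $\zeta^2u$ gives, on $\CC_2$,
\[
u(t)=h(t)+\int_0^\infty S(\sigma)\mu(t-\sigma)\dd\sigma,
\]
where
\[
h(t)=S(t-t_*)[\zeta^2u(t_*)]+\int_{t_*}^tS(t-t')\big[u\Delta\zeta^2-2\operatorname{div}(u\nabla\zeta^2)\big](t')\dd t'.
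\]
The support of $\nabla\zeta$ is at distance at least $R$ from $B_{2R}$. So for every $k\ge0$,
\begin{equation}\label{eq:h}
\sup_{\CC_2}(|\nabla h|+|h_t|)\le C\|u(t_*)\|_{L^1(B_{4R})}+C\int_{t_*}^T(T-t)^k\|u(t)\|_{L^1(B_{4R})}\dd t,
\end{equation}
with $C=C(n,R,k)$. For $s>0$ we define on $\CC_2$
\[
L_s(t)=h(t)+\int_s^\infty S(\sigma)\mu(t-\sigma)\dd\sigma,
\]
so that
\begin{equation}\label{eq:uL}
u(t)-L_s(t)=\int_0^sS(\sigma)\mu(t-\sigma)\dd\sigma\ge0.
\end{equation}
Finally, let $\ell(z)=V(u(z))^{-1/2}$. We call $z$ a \emph{peak} if $V(u)\le4V(u(z))$ on $Q_{\ell(z)}(z)$.

\section{Main Results}

\subsection{Theorem A and Corollary A: Arbitrary Superpolynomial Growth}

For an explicit bound we need a mild rate of convergence in {\bf (G)}:
\begin{itemize}[leftmargin=3em]
\item[{\bf (G$'$)}] $|f'(u)F(u)-1|\le C/\log\log f'(u)$ for large $u$.
\end{itemize}

\begin{theoremA}[Universal bound]
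Let $n\ge3$, $M\ge2$, and let $f$ satisfy {\bf (G)}. Let $u\ge0$ be a classical solution of $u_t=\Delta u+f(u)$ in $Q_r(x_0,t_0)$ with
\[
\int_{B_r(x_0)}|f'(u(x,t))|^{n/2}\dd x\le M\qquad\text{for }t_0-r^2<t\le t_0.
\]
Then $u(x_0,t_0)\le C(n,f,r,M)$. If {\bf (G$'$)} also holds, then
\[
|f'(u(x_0,t_0))|\le\exp\exp(CM^6),\qquad C=C(n,f,r).
\]
\end{theoremA}

\begin{corollaryA}[Critical norm blow-up]
Let $n\ge3$, let $f$ satisfy {\bf (G)}, and let $u\ge0$ be a classical solution of \eqref{eq:nhe}.
\begin{itemize}[leftmargin=2em]
\item[(a)] If $a$ is a blow-up point and $\overline B_r(a)\subset\Omega$, then
\[
\limsup_{t\uparrow T}\int_{B_r(a)}|f'(u(x,t))|^{n/2}\dd x=\infty.
\]
\item[(b)] Suppose that {\bf (G$'$)} holds and that $u$ is the solution on $\R^n$ with bounded initial data and maximal existence time $T<\infty$. Then
\[
\limsup_{t\uparrow T}\Big(\log\log\frac1{T-t}\Big)^{-1/6}\sup_{y\in\R^n}\int_{B_1(y)}|f'(u(x,t))|^{n/2}\dd x>0.
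\]
\end{itemize}
\end{corollaryA}

\subsection{Theorem B and Corollary B: The Exponential Nonlinearity}

Boundary conditions enter only through the following local property.
\begin{itemize}[leftmargin=3em]
\item[{\bf (P)}] For each compact $\mathcal K\subset\Omega$, the solution is bounded below on $\mathcal K\times[T/2,T)$, and for some $k\ge0$
\[
\int_{T/2}^T(T-t)^k\int_{\mathcal K}(|\nabla u|^2+\e^u)\dd x\dd t<\infty.
\]
\end{itemize}

\begin{theoremB}[Pointwise lower bound]
Let $n\ge1$ and $a\in\Omega$. Let $u$ be a classical solution of $u_t=\Delta u+\e^u$ in $\Omega\times(0,T)$ satisfying {\bf (P)}. There exist $r_0,c,C>0$ such that the following hold in $B_{r_0}(a)\times(T-r_0^2,T)$.
\begin{itemize}[leftmargin=2em]
\item[(a)] For all $z$ and $z'$,
\[
\e^{-u(z')/2}\le C\big(\e^{-u(z)/2}+d(z,z')\big).
\]
\item[(b)] If $a$ is a blow-up point, then
\begin{equation}\label{eq:lower}
\e^{u(x,t)}\ge\frac c{T-t+|x-a|^2}.
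\end{equation}
Consequently, for every ball $B_r(a)\subset\Omega$,
\begin{equation}\label{eq:log}
\liminf_{t\uparrow T}\frac1{|\log(T-t)|}\int_{B_r(a)}\e^{nu(x,t)/2}\dd x>0.
\end{equation}
\end{itemize}
\end{theoremB}

\begin{corollaryB}[Cauchy and Dirichlet problems]
Let $n\ge1$. Let $u$ be the solution of $u_t=\Delta u+\e^u$ with bounded initial data, either on $\Omega=\R^n$ or on a smooth bounded domain $\Omega$ with $u=0$ on $\partial\Omega$. Suppose its maximal existence time $T$ is finite. Then {\bf (P)} holds. In particular, \eqref{eq:lower} and \eqref{eq:log} hold at every blow-up point $a\in\Omega$.
\end{corollaryB}

\section{Proof of Theorem A and Corollary A}

We work in the setting of Section~\ref{sec:loc}, with $8R^2\le s_*$. In this section constants $C$ and $c$ depend only on $n$, $f$ and $R$. The results of Section~\ref{sec:lemmata} hold in every dimension and will be used again for Theorem B.

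\subsection{Lemmata}\label{sec:lemmata}

We isolate two hypotheses. The first is a Morrey bound with a constant $\Gamma\ge1$.
\begin{itemize}[leftmargin=3em]
\item[{\bf (M)}] $|\nabla h|+|h_t|\le\Gamma$ on $\CC_2$, and $\mu(Q_r(x,t))\le\Gamma\kappa(r^2)r^n$ whenever $x\in\R^n$, $0<r\le2R$ and $t\le T-r^2$.
\end{itemize}
The second says that little heat is released at cold scales. It involves constants $K$ and $s_1$.
\begin{itemize}[leftmargin=3em]
\item[{\bf (C)}] If $z\in\CC_1$, $0<s\le s_1$ and $L_s(z)\le U(s)-K\kappa(s)$, then
\[
L_s(z)-L_{2s}(z)\le\kappa(s)/4.
\]
\end{itemize}

\begin{lemma}\label{lem:L}
Assume {\bf (M)}.
\begin{itemize}[leftmargin=2em]
\item[(a)] For $s\le4R^2$ and $t\le T$,
\[
\int_s^{2s}S(2\sigma)\mu(t-\sigma)\dd\sigma\le C\Gamma\kappa(s)\quad\text{on }\R^n.
\]
In particular, $0\le L_s-L_{2s}\le C\Gamma\kappa(s)$.
\item[(b)] For $s\le R^2$ and $z,z'\in\CC_2$,
\[
|L_s(z)-L_s(z')|\le C\Gamma\kappa(s)\Big(1+\frac{|x-x'|}{\sqrt s}+\frac{|t-t'|}s\Big).
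\]
\item[(c)] If $z\in\CC_2$ is a peak and $s=\ell(z)^2\le R^2$, then $L_s(z)\ge U(s)-C\Gamma\kappa(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cover $\R^n\times(t-2s,t-s]$ by the cylinders $Q_{\sqrt s}(y,t-s)$, with $y$ in a cubic lattice of mesh $\sqrt{s/n}$. Apply {\bf (M)} to each cylinder and sum the Gaussian weights.

(b) We have
\begin{align*}
\nabla L_s&=\nabla h+\int_s^\infty\nabla S(\sigma)\mu(t-\sigma)\dd\sigma,\\
\partial_tL_s&=h_t+\int_s^\infty\Delta S(\sigma)\mu(t-\sigma)\dd\sigma+S(s)\mu(t-s).
\end{align*}
The integrands vanish for $\sigma>4R^2$. Split the integrals into the ranges $[2^js,2^{j+1}s]$, and use \eqref{eq:gauss}, part (a) and $\kappa(2^js)\le2^{j/4}\kappa(s)$. This bounds them by $C\Gamma\kappa(s)/\sqrt s$ and $C\Gamma\kappa(s)/s$ respectively. The terms in $h$ obey the same bounds, since $\kappa(s)\ge cs^{1/4}$. By the covering in (a), the integral of $S(s)\mu(t-s)$ over a time interval of length at most $s$ is at most $C\Gamma\kappa(s)$.

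(c) Since $s<s_*$, we have $u(z)=U(s)$. We estimate the right side of \eqref{eq:uL}. On $Q_{\sqrt s}(z)$ we have $\mu\le4^{5/4}\kappa(s)/s$ by \eqref{eq:fN}, so this cylinder contributes at most $C\kappa(s)$. For $|y|\ge\sqrt s$ and $2^{-j}s\le\sigma\le2^{1-j}s$, \eqref{eq:gauss} gives $G_\sigma(y)\le C\exp(-2^{j-4})G_{2\sigma}(y)$. By (a), the remaining contribution is at most
\[
C\Gamma\sum_{j\ge1}\exp(-2^{j-4})\kappa(2^{-j}s)\le C\Gamma\kappa(s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:peak}
Let $z\in\CC_j$, where $j\le3/2$, and let $\ell(z)\le R/4$. Then there is a peak $z^*\in\CC_{j+1/2}$ with $t^*\le t$, $\ell(z^*)\le\ell(z)$ and $d(z,z^*)\le2\ell(z)$.
\end{lemma}

\begin{proof}
Put $z_0=z$. If $z_i$ is not a peak, choose $z_{i+1}\in Q_{\ell(z_i)}(z_i)$ with $\ell(z_{i+1})<\ell(z_i)/2$. All these points lie within distance $2\ell(z)$ of $z$, at times at most $t$. The solution is bounded on this compact set, so the process stops.
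\end{proof}

\begin{prop}\label{prop:barrier}
There is $C_1=C_1(n,f,R)\ge1$ with the following property. Suppose that {\bf (M)} and {\bf (C)} hold with
\begin{equation}\label{eq:param}
K\ge C_1\Gamma,\qquad s_1\le\frac{R^2}{16},\qquad \e^{8K}s_1\le s_*,\qquad \eps(\e^{8K}s_1)\le\frac1{8K}.
\end{equation}
Then
\[
\ell(z')\le3\e^{4K}\big(\ell(z)+d(z,z')\big)
\]
for all $z\in\CC_{1/2}$ and $z'\in\CC_2$ such that $\ell(z)+d(z,z')\le\sqrt{s_1}/3$.
\end{prop}

\begin{proof}
Let $z^*\in\CC_1$ be the peak given by Lemma~\ref{lem:peak}. Put $s_0=\ell(z^*)^2$ and $g(s)=U(s)-L_s(z^*)$. We claim that
\begin{equation}\label{eq:gap}
g(s)\le2K\kappa(s)\qquad\text{for } s=2^js_0\le s_1,\quad j=0,1,\dots
\end{equation}
For $j=0$ this is Lemma~\ref{lem:L}(c). Suppose it holds at $s$, and that $2s\le s_1$. By \eqref{eq:kappa},
\[
U(s)-U(2s)=\int_s^{2s}\kappa(\sigma)\frac{\dd\sigma}\sigma\ge\frac{\kappa(s)}2,
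\]
and so
\[
g(2s)\le g(s)-\tfrac12\kappa(s)+L_s(z^*)-L_{2s}(z^*).
\]
If $g(s)\ge K\kappa(s)$ we apply {\bf (C)}. Otherwise we apply Lemma~\ref{lem:L}(a) and $K\ge C_1\Gamma$. In both cases $g(2s)\le(2K-\frac14)\kappa(s)$. By \eqref{eq:kappa} and \eqref{eq:param}, $\kappa(2s)\ge(1-\frac1{8K})\kappa(s)$. This proves \eqref{eq:gap}.

Let $b=2\ell(z)+d(z,z')$, so that $\sqrt{s_0}\le b$ and $d(z^*,z')\le b$. Choose $s=2^js_0$ in $[b^2,2b^2)$. Then $s\le8(\ell(z)+d(z,z'))^2\le s_1$. By \eqref{eq:uL}, Lemma~\ref{lem:L}(b) and \eqref{eq:gap},
\[
u(z')\ge L_s(z')\ge U(s)-3K\kappa(s).
\]
On the other hand, \eqref{eq:kappa} and \eqref{eq:param} give
\[
U(s)-U(\e^{8K}s)\ge\kappa(s)\int_0^{8K}\e^{-l/8K}\dd l\ge3K\kappa(s).
\]
Hence $u(z')\ge U(\e^{8K}s)$, which means that $\ell(z')^2\le\e^{8K}s$.
\end{proof}

\subsection{Proof of Theorem A: Universal Bound}

\begin{proof}
Take $x_0=0$ and $T=t_0$, and fix $R<r/4$ with $8R^2\le s_*$. For $s\le s_*$ let $N=sV(u(\cdot,t))$ on $B_{4R}$ and $N=0$ elsewhere. By hypothesis $\int N^{n/2}\dd x\le CMs^{n/2}$. Since $n\ge3$, we have $N^{3/2}\le1+N^{n/2}$, and therefore
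\begin{equation}\label{eq:N32}
S(\sigma)N^{3/2}\le CM\qquad\text{for }\sigma\ge s.
\end{equation}
Together with \eqref{eq:fN}, this gives
\begin{equation}\label{eq:Smu}
\|S(\sigma)\mu(t)\|_\infty\le CM\kappa(s)/s\qquad\text{for }\sigma\ge s,\quad t<T.
\end{equation}
Also $u\le C(1+f(u))\le CV(u)^{5/4}$, so $\|u(t)\|_{L^1(B_{4R})}\le CM$. By \eqref{eq:h} and \eqref{eq:Smu}, hypothesis {\bf (M)} holds with $\Gamma=CM$.

We next verify {\bf (C)} with $K=C_2M^6$, where $C_2$ is large, and with any $s_1$ satisfying \eqref{eq:param}. Let $z_1=(x_1,t_1)\in\CC_1$ and $s\le s_1$ satisfy $L_s(z_1)\le U(s)-K\kappa(s)$. Fix $t\in[t_1-2s,t_1-s]$, and let $\nu$ be the probability measure $G_{2s}(x-x_1)\dd x$. By \eqref{eq:uL} and \eqref{eq:Smu},
\[
\int_{B_{2R}}(u-L_s)(x,t)\dd\nu\le\int_0^s\|S(2s+\sigma)\mu(t-\sigma)\|_\infty\dd\sigma\le CM\kappa(s).
\]
Combining this with Lemma~\ref{lem:L}(b), we obtain
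\begin{equation}\label{eq:osc}
\int_{B_{2R}}\big(u(x,t)-L_s(z_1)\big)_+\dd\nu\le CM\kappa(s).
\end{equation}

Fix $\eta\in(0,1)$ with $2^{n/2}\eta^{3/4}\le1/8$, and let $H=\{N>\eta\}$. For $C_2$ large we have $s/\eta\le s_*$. On $H$, by \eqref{eq:kappa},
\[
u>U(s/\eta)\ge U(s)-4\eta^{-1/4}\kappa(s)\ge L_s(z_1)+\tfrac12K\kappa(s).
\]
Moreover $\nu(\R^n\setminus B_{2R})\le Cs\le C/K$. So \eqref{eq:osc} gives $\nu(H)\le CM/K$. By \eqref{eq:fN}, H\"older's inequality and \eqref{eq:N32},
\begin{align*}
\frac s{\kappa(s)}\int\mu(x,t)\dd\nu
&\le\eta^{3/4}+\eta^{-1/2}\Big(\int N^{3/2}\dd\nu\Big)^{5/6}\nu(H)^{1/6}\\
&\le\eta^{3/4}+CMK^{-1/6}.
\end{align*}
Since $G_\sigma\le2^{n/2}G_{2s}$ for $s\le\sigma\le2s$, integration in $t$ yields
\[
L_s(z_1)-L_{2s}(z_1)\le\big(\tfrac18+CC_2^{-1/6}\big)\kappa(s)\le\tfrac14\kappa(s)
\]
for $C_2$ large. This is {\bf (C)}.

Now let $z=(0,t)\in\CC_{1/2}$, and suppose that $\ell(z)\le r_1:=\sqrt{s_1}/6$. Proposition~\ref{prop:barrier} gives $\ell(x,t)\le6\e^{4K}|x|$ for $\ell(z)\le|x|\le r_1$. Therefore
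\[
CM\ge\int_{B_{4R}}\ell(x,t)^{-n}\dd x\ge c\,\e^{-4nK}\log\frac{r_1}{\ell(z)}.
\]
Whether or not $\ell(z)\le r_1$, we conclude that
\[
\log V(u(z))\le\log(36/s_1)+CM\e^{4nK}.
\]
Letting $t\uparrow T$ proves the first assertion. Under {\bf (G$'$)} we have $\eps(s)\le C/\log\log(1/s)$ for small $s$. Then \eqref{eq:param} can be satisfied with $\log(1/s_1)\le\e^{CK}$, and the second assertion follows.
\end{proof}

\subsection{Proof of Corollary A: Critical Norm Blow-up}

\begin{proof}
(a) If the upper limit were finite, Theorem A, applied on cylinders of a fixed small radius, would bound $u$ near $(a,T)$.

(b) Comparison with spatially constant solutions gives $\|u(t)\|_\infty\ge U(T-t)$ when $T-t<s_*$. Thus $\sup_xV(u(x,t))\ge1/(T-t)$. Let $I(t)$ denote the supremum in the statement. Theorem A gives
\[
2+\sup_{0<t'\le t}I(t')\ge c\Big(\log\log\frac1{T-t}\Big)^{1/6}
\]
for $t$ near $T$. The right side increases to infinity, so $I(t)$ cannot be of smaller order.
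\end{proof}

\section{Proof of Theorem B and Corollary B}

Let $f(u)=\e^u$ and $a=0$. If $n=1$ we add a dummy variable, so we may assume that $n\ge2$. Using the scaling $u(\lambda x,\lambda^2t)+2\log\lambda$, we may assume that $u\ge0$ near $(0,T)$. Fix $R$ so small that $8R^2\le1$, $36R^2\le T/2$, $\overline B_{12R}\subset\Omega$, and $u\ge0$ on $\overline B_{12R}\times[T-36R^2,T)$. Constants may now depend on $u$. We shall verify {\bf (M)} and {\bf (C)}.

\subsection{The Weighted Energy}

For $z_0=(x_0,t_0)\in\CC_2$ and $0<s\le t_0-t_*$, put $\tau=-\log s$ and
\[
w(y,\tau)=u(x_0+\sqrt s\,y,t_0-s)+\log s.
\]
Then
\begin{equation}\label{eq:w}
w_\tau=\Delta w-\tfrac12y\cdot\nabla w+\e^w-1.
\end{equation}
In the original variables $w_\tau=-Z_{z_0}u$, where
\[
Z_{z_0}u=1+\tfrac12(x-x_0)\cdot\nabla u+(t-t_0)u_t.
\]
Write $\av g=\int g\chi G_1\dd y$, with $\chi(y,\tau)=\zeta^2(x_0+\sqrt s\,y)$, and set
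\[
A=\av w,\qquad \Theta=\av{\e^w},\qquad D=\av{|\nabla w|^2},\qquad E=\tfrac12D-\Theta+A.
\]
We regard these as functions of $s$ or of $\tau$, as convenient. Note that $\Theta(s)=s[S(s)\mu(t_0-s)](x_0)$.

\begin{lemma}\label{lem:energy}
The following hold uniformly for $z_0\in\CC_2$ and $0<s\le2R^2$:
\begin{itemize}[leftmargin=2em]
\item[(a)] $\displaystyle E(s)+\frac12\int_s^{2R^2}\av{w_\tau^2}\frac{\dd\sigma}\sigma\le C$;
\item[(b)] $\displaystyle\int_{s/\e}^s\Theta(\sigma)\frac{\dd\sigma}\sigma\le C$;
\item[(c)] $|A(s)-L_s(z_0)-\log s|\le C$ and $E(s)\ge A(s)-C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be given by {\bf (P)} for $\overline B_{4R}$, and put
\[
\RR=s^{k+1}\int_{B_{4R}}(|\nabla u|^2+\e^u)(x,t_0-s)\dd x.
\]
Since $s\le T-(t_0-s)$, the integral of $\RR$ with respect to $\tau$ is bounded uniformly in $z_0$.

We multiply \eqref{eq:w} by $\chi G_1$, by $w\chi G_1$ and by $w_\tau\chi G_1$, and integrate by parts. Wherever $\chi\ne1$ we have $|y|\ge R/\sqrt s$. Also $1+u^2\le C\e^u$. Hence the terms produced by the cut-off are $O(\RR)$, with one exception. This is the term $\int w_\tau\nabla w\cdot\nabla\chi\,G_1\dd y$, which is at most $\frac12\av{w_\tau^2}+C\RR$ in modulus because $|\nabla\chi|\le C\sqrt\chi$. Writing $X=\av{w^2}^{1/2}$ and using a dot for ${\rm d}/{\rm d}\tau$, we obtain
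\begin{align}
\dot A&=\Theta-1+O(\RR),\label{eq:A}\\
\tfrac12\tfrac{{\rm d}}{{\rm d}\tau}X^2&=-2E+A+\av{(w-2)\e^w}+O(\RR),\label{eq:X}\\
\dot E&\le-\tfrac12\av{w_\tau^2}+C\RR.\label{eq:E}
\end{align}
At $s=t_0-t_*\in[2R^2,4R^2]$ the energy is bounded, since $u(t_*)$ is smooth. So \eqref{eq:E} gives (a).

For (b), fix $\tau_0\ge-\log(2R^2)$ and let $\tau\in[\tau_0,\tau_0+2]$. Since $E\le C$, $A\ge-X$ and $(w-2)\e^w\ge-\e$, identity \eqref{eq:X} shows that the derivative of $(1+X^2)^{1/2}$ is at least $-C(1+\RR)$. Thus
\begin{equation}\label{eq:Xlow}
X(\tau)\ge|A(\tau_0)|-C.
\end{equation}
Next apply the Gaussian Poincar\'e inequality
\[
\int g^2G_1\dd y\le\Big(\int gG_1\dd y\Big)^2+2\int|\nabla g|^2G_1\dd y
\]
to $g=\sqrt\chi\,w$. It gives $X^2\le(|A|+C\sqrt\RR)^2+4D+C\RR$. As $D\le C+2\Theta+2|A|$ by (a), we deduce that
\begin{equation}\label{eq:Xup}
X\le|A|+C+C\sqrt{\Theta+\RR}.
\end{equation}
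Let $Y(\tau)=\int_{\tau_0}^\tau(\Theta+\RR)$. By \eqref{eq:A}, $A(\tau)=A(\tau_0)+Y(\tau)+O(1)$. Since $w\le\e^{w/2}$, we have $A_+\le\sqrt\Theta$. Hence
\[
|A(\tau)|=-A(\tau)+2A(\tau)_+\le|A(\tau_0)|-Y(\tau)+C+2\sqrt{\Theta(\tau)}.
\]
When this is combined with \eqref{eq:Xlow} and \eqref{eq:Xup}, the term $|A(\tau_0)|$ cancels and leaves
\[
Y\le C+C\dot Y^{1/2}\qquad\text{on }[\tau_0,\tau_0+2].
\]
If $Y(\tau_0+1)\ge2C$, then $\dot Y\ge Y^2/(4C^2)$ on $[\tau_0+1,\tau_0+2]$. This forces $Y(\tau_0+1)\le4C^2$, and (b) follows.

For (c), observe that $A+\tau\to u(z_0)$ as $\tau\to\infty$, while \eqref{eq:uL} reads $u(z_0)-L_s(z_0)=\int_\tau^\infty\Theta$. Integrating \eqref{eq:A} gives the first bound. By \eqref{eq:E} and \eqref{eq:A}, for $\tau\in[\tau_0,\tau_0+1]$,
\[
E(\tau_0)\ge E(\tau)-C\ge A(\tau)-\Theta(\tau)-C\ge A(\tau_0)-\Theta(\tau)-C.
\]
Averaging in $\tau$ and using (b) gives the second.
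\end{proof}

We can now check {\bf (M)}. The bound on $h$ follows from \eqref{eq:h} and {\bf (P)}. Suppose that $Q_r(x,t)$ meets the support of $\mu$, with $r\le2R$ and $t<T-r^2$. Then $x\in B_{6R}$ and $t\ge t_*$. Apply Lemma~\ref{lem:energy}(b), with $3R$ in place of $R$, at the centre $(x,t+r^2)$ and the scale $s=\e r^2$. This gives $\mu(Q_r(x,t))\le Cr^n$. The case $t=T-r^2$ follows by continuity.

Lemma~\ref{lem:L} is therefore available. Let $z_0\in\CC_2$ be a peak with $\ell(z_0)\le R$. Lemmas~\ref{lem:L}(c) and \ref{lem:energy}(c) give $E(\ell(z_0)^2)\ge-C$. So by Lemma~\ref{lem:energy}(a),
\begin{equation}\label{eq:diss}
\int_{\ell(z_0)^2}^{2R^2}\int_{B_{3R}}(Z_{z_0}u)^2(x,t_0-\sigma)\,G_\sigma(x-x_0)\dd x\,\frac{\dd\sigma}\sigma\le C.
\end{equation}

\subsection{An Obstruction in Codimension Two}

Write $x=(x',x'')\in\R^2\times\R^{n-2}$ and $\rho=|x'|$. Let $\nabla'$ and $\nabla''$ be the corresponding partial gradients. The next lemma says that no solution is close to $-2\log\rho$ plus a constant.

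\begin{lemma}\label{lem:poh}
There is $c_0=c_0(n)>0$ such that every smooth solution of $v_t=\Delta v+\e^v$ in $B_2\times(0,1)$ satisfies
\[
\omega^2:=\int_0^1\int_{B_2}\big(v_t^2+|\nabla''v|^2+(\rho v_\rho+2)^2\big)\dd x\dd t\ge c_0.
\]
\end{lemma}

\begin{proof}
We may assume $\omega\le1$. Let $\alpha(\rho)$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ for $\rho\ge1$. Let $\psi(x'',t)\ge0$ be smooth, with compact support in $\{|x''|<1,\ 0<t<1\}$ and integral $1$. Put $\phi=\alpha\psi$ and $\xi=\phi\,(x',0)$. Then $\operatorname{div}\xi=\beta\psi$, where $\beta=2\alpha+\rho\alpha'$. We compute $J=\iint\e^v\operatorname{div}\xi$ in two ways.

First test the equation with $\beta\psi$. Since $\beta'$ vanishes near $\rho=0$,
\begin{align*}
J&=\iint\big(v_t\beta\psi+v_\rho\beta'\psi+\beta\nabla''v\cdot\nabla''\psi\big)\\
&=-4\pi\int_0^1\beta'\dd\rho+O(\omega)=8\pi+O(\omega).
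\end{align*}
Next test it with $-\xi\cdot\nabla v=-\phi\rho v_\rho$. This gives
\begin{align*}
J&=\iint\Big(\tfrac12|\nabla v|^2\operatorname{div}\xi-\phi|\nabla'v|^2-\rho v_\rho\nabla\phi\cdot\nabla v-\phi\rho v_\rho v_t\Big)\\
&=\iint\Big(\phi|\nabla''v|^2+\rho\phi_\rho\big(\tfrac12|\nabla v|^2-v_\rho^2\big)-\rho v_\rho\big(\nabla''\phi\cdot\nabla''v+\phi v_t\big)\Big).
\end{align*}
Here $\phi_\rho\le0$, $|\nabla v|^2\ge v_\rho^2$, and $\rho v_\rho$ is bounded in $L^2$. Hence
\[
J\le-\frac12\iint\rho\phi_\rho v_\rho^2+O(\omega)=-4\pi\int_0^1\alpha'\dd\rho+O(\omega)=4\pi+O(\omega).
\]
Comparing the two results shows that $\omega$ is bounded below.
\end{proof}

\subsection{Cold Scales}

\begin{prop}\label{prop:cold}
Hypothesis {\bf (C)} holds for some $K$ and $s_1$.
\end{prop}

\begin{proof}
Let $z_0\in\CC_1$ and $s\le s_1$. Replace $u$ by $u(x_0+\sqrt s\,x,t_0+st)+\log s$, and transform $\mu$ and $L_\sigma$ accordingly. The Morrey bound on $\mu$, Lemmas~\ref{lem:L} and \ref{lem:energy}, and \eqref{eq:diss} are invariant under this scaling. We must show that
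\[
\int_1^2\int G_\sigma(x)\mu(x,-\sigma)\dd x\dd\sigma\le\frac14
\]
whenever $m:=-L_1(0,0)$ is large enough.

By \eqref{eq:gauss} and Lemma~\ref{lem:L}(a), we can fix $\Lambda$ so that the region $|x|\ge\Lambda$ contributes at most $1/8$. Let
\[
\WW_i=B_{\Lambda+i}\times[-2-i,-2^{-i}],\qquad i=0,1,2.
\]
Choose $s_1\le R^2/64$ so small that $\WW_2$, scaled back, lies in $\CC_{3/2}$. It is enough to show that $\mu(\WW_0)\to0$ as $m\to\infty$, uniformly in $z_0$ and $s$. All constants below are independent of $z_0$, $s$ and $m$.

\smallskip
\emph{Step 1: the time derivative.} For $1/4\le\sigma\le4$, Lemmas~\ref{lem:L}(a) and \ref{lem:energy} give, at the centre $(0,0)$,
\[
\tfrac12D=E+\Theta-A\le C+\Theta+m.
\]
Hence $\iint_{\WW_2}(|\nabla u|^2+\e^u)\le Cm$. Let $\phi$ be a cut-off function supported in $\WW_2$ and equal to $1$ on $\WW_1$. Testing the equation with $\phi^2u_t$ gives
\[
\iint\phi^2u_t^2=\iint(\phi^2)_t\big(\tfrac12|\nabla u|^2-\e^u\big)-2\iint\phi u_t\nabla\phi\cdot\nabla u.
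\]
By Young's inequality,
\begin{equation}\label{eq:ut}
\iint_{\WW_1}u_t^2\le Cm.
\end{equation}

\emph{Step 2: the source lies near high peaks.} By Lemma~\ref{lem:L}(a) and (b), there is $C_3$ such that for $0<r<1$,
\[
L_{r^2}\le-m+C+C_3\log(1/r)\qquad\text{on }\WW_0.
\]
Take $r=\exp(-m/(2C_3))$, so that $L_{r^2}\le-m/2+C$. By \eqref{eq:uL} and the Morrey bound at unit scale, $\iint_{\WW_0}(u-L_{r^2})\le Cr^2$. For large $m$, the set $\WW_0\cap\{u>-m/4\}$ therefore has Lebesgue measure at most $Cr^2$. It follows that
\begin{equation}\label{eq:lowpart}
\mu\big(\WW_0\cap\{\e^u\le1/r\}\big)\le C\e^{-m/4}+Cr.
\end{equation}
By Lemma~\ref{lem:peak}, every other point of $\WW_0$ lies within distance $2\sqrt r$ of a peak $z$ with $\ell(z)^2<r$. Let $\Sigma$ be the set of these peaks. It remains to show that the $2\sqrt r$-neighbourhood of $\Sigma$ has small $\mu$-measure.

\smallskip
\emph{Step 3: cone splitting.} Let $\gamma\le1/2$ be the reciprocal of an integer, and let $\delta>0$. Both are chosen below, depending only on $n$. Put $\lambda_j=\gamma^j$. Partition space-time into nested half-open \emph{cells}, those of generation $j$ having side $\lambda_j$ in space and $\lambda_j^2$ in time. Let $j_0$ be the least index with $\lambda_{j_0}\le1/m$, and $j_1$ the greatest with $\lambda_{j_1}^2\ge r$. Then $j_0=O(\log m)$, while $j_1$ is comparable to $m$. We consider only cells that meet $\Sigma$ and have generation $j\in[j_0,j_1]$.

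For such a cell $q$, with centre $(x_q,t_q)$, put
\[
q^*=B_{(2+\sqrt n)\lambda_j}(x_q)\times(t_q-3\lambda_j^2,\,t_q-2\lambda_j^2).
\]
For large $m$ these sets lie in $\WW_1$. Within one generation they have bounded overlap. Call $q$ \emph{slow} if
\[
\lambda_j^{2-n}\iint_{q^*}u_t^2\le\delta.
\]
For $z\in\Sigma\cap q$, call the index $j$ \emph{good for $z$} if
\[
\lambda_j^{-n-2}\iint_{q^*}(Z_zu)^2\le\delta,
\]
and \emph{bad} otherwise. The points of $q^*$ precede $z$ by a time in $(\lambda_j^2,4\lambda_j^2)$, and these intervals are disjoint for distinct $j$. So by \eqref{eq:diss}, each $z\in\Sigma$ has at most $N_0=\lceil C/\delta\rceil$ bad indices.

We claim the following, provided $\delta=\delta(n,\gamma)$ is small. If $q$ is slow and of generation $j$, then the points of $\Sigma\cap q$ for which $j$ is good have their space coordinates within $\gamma\lambda_j$ of an affine subspace of dimension $n-3$. When $n=2$ the claim is that there are no such points.

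Suppose not, and rescale so that $\lambda_j=1$. We can then choose such points $z_1,\dots,z_{n-1}$, with each $x_i$, $i\ge2$, at distance more than $\gamma$ from the affine span of its predecessors. Now
\[
Z_{z_1}u-Z_{z_i}u=\tfrac12(x_i-x_1)\cdot\nabla u+(t_i-t_1)u_t.
\]
Take orthonormal coordinates with origin $x_1$, in which the vectors $x_i-x_1$ span $\{x'=0\}$. Then $\|\nabla''u\|_{L^2(q^*)}\le C(n,\gamma)\sqrt\delta$. The same bound holds for
\[
\rho u_\rho+2=2Z_{z_1}u-x''\cdot\nabla''u-2(t-t_1)u_t.
\]
Since $q^*$ contains the product of $B_2(x_1)$ with a time interval of length one, this contradicts Lemma~\ref{lem:poh} for small $\delta$. The claim is proved.

It follows that these points lie in at most $C_0\gamma^{3-n}\gamma^{-2}=C_0\gamma^{1-n}$ cells of generation $j+1$, where $C_0=C_0(n)\ge1$. We fix $\gamma$ with $C_0\gamma\le1/2$, and then fix $\delta$.

\smallskip
\emph{Step 4: counting.} By the Morrey bound, the $2\sqrt r$-neighbourhood of a cell of generation $j\in[j_0,j_1]$ has $\mu$-measure at most $C\lambda_j^n$. By \eqref{eq:ut}, at most $Cm\lambda_j^{2-n}$ cells of generation $j$ fail to be slow. The neighbourhoods of all such cells have total measure at most
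\begin{equation}\label{eq:fast}
\sum_{j\ge j_0}Cm\lambda_j^2\le C/m.
\end{equation}

Sort the points of $\Sigma$ that lie in none of these cells according to their set of bad indices. There are at most $(j_1+2)^{N_0}$ classes. A given class meets at most $C\lambda_{j_0}^{-n-2}$ cells of generation $j_0$. In passing from generation $j$ to $j+1$, the number of cells it meets is multiplied by at most $C_0\gamma^{1-n}$ if $j$ is good, and by at most $\gamma^{-n-2}$ if $j$ is bad. So the $2\sqrt r$-neighbourhood of all these points has measure at most
\begin{multline}\label{eq:slow}
C(j_1+2)^{N_0}\lambda_{j_0}^{-n-2}\gamma^{-(n+2)N_0}(C_0\gamma^{1-n})^{j_1-j_0}\lambda_{j_1}^n\\
\le Cm^{N_0+2}\,2^{-(j_1-j_0)}.
\end{multline}
The right sides of \eqref{eq:lowpart}, \eqref{eq:fast} and \eqref{eq:slow} all tend to zero as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem B: Pointwise Lower Bound}

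\begin{proof}
Hypothesis {\bf (C)} persists when $K$ is increased or $s_1$ is decreased. Since $\eps\equiv0$, we may therefore arrange \eqref{eq:param}. As $\ell=\e^{-u/2}$, Proposition~\ref{prop:barrier} gives (a) for $z,z'\in\CC_{1/2}$ with $\ell(z)+d(z,z')\le\sqrt{s_1}/3$. For the remaining pairs (a) is trivial, because $\ell\le1$.

If $a$ is a blow-up point, let $z\to(a,T)$ in (a) along a sequence on which $u\to\infty$. This gives \eqref{eq:lower}. Raising \eqref{eq:lower} to the power $n/2$, with $n$ the original dimension, and integrating over $\sqrt{T-t}<|x-a|<\min\{r,r_0\}$ gives \eqref{eq:log}.
\end{proof}

\subsection{Proof of Corollary B: Cauchy and Dirichlet Problems}

\begin{proof}
By the maximum principle, $u\ge-b$ for some $b\ge0$. We work on $[T/2,T)$ and use the following fact: a function which is finite there and satisfies $y'\ge cy^2-C$ is at most $C/(T-t)$.

For the Dirichlet problem, the energy $\mathcal E=\int_\Omega(\frac12|\nabla u|^2-\e^u)$ is nonincreasing. With $y=\int_\Omega u^2$, and since $u^4\le C\e^u$,
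\[
\tfrac12y'=-2\mathcal E+\int_\Omega(u-2)\e^u\ge\int_\Omega\e^u-C\ge cy^2-C.
\]
Hence $y\le C/(T-t)$, and so $\int_{T/2}^t\int_\Omega\e^u\le C/(T-t)$. Since $\int_\Omega|\nabla u|^2\le C+2\int_\Omega\e^u$, an integration by parts in time gives {\bf (P)} with $k=2$.

For the Cauchy problem let $\phi=\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\phi|\le\phi$ and $|\Delta\phi|\le C\phi$. With $y=\int\phi(u+b)$,
\[
y'\ge\int\phi\,\e^u-Cy\ge\tfrac12\int\phi\,\e^u-C\ge cy^2-C.
\]
As before, $\int_{T/2}^t\int\phi\,\e^u\le C/(T-t)$. The weighted energy $\mathcal E=\int\phi(\frac12|\nabla u|^2-\e^u)$ satisfies
\[
\mathcal E'=-\int\phi u_t^2-\int u_t\nabla u\cdot\nabla\phi\le\tfrac14\int\phi|\nabla u|^2=\tfrac12\mathcal E+\tfrac12\int\phi\,\e^u.
\]
Gronwall's inequality gives $\mathcal E\le C/(T-t)$. Again {\bf (P)} holds with $k=2$.
\end{proof}

\section{Applications}

\subsection{Admissible Nonlinearities}

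Let $f\ge0$ be $C^1$, with $f=\e^g$ for large $u$. Suppose that $F<\infty$ there, $f'\to\infty$ and $g''/(g')^2\to0$. L'H\^opital's rule gives
\[
\lim_{u\to\infty}f'F=\lim_{u\to\infty}\frac{(f')^2}{ff''}=1,
\]
so {\bf (G)} holds. In particular, $1/g'$ may be any smooth convex function decreasing to zero. Thus {\bf (G)} imposes no upper limit on the growth of $f$.

Both {\bf (G)} and {\bf (G$'$)} hold for $\exp(u^p)$ with $p>0$, for $\exp((\log u)^p)$ with $p>1$, and for every iterated exponential. For example, let $n\ge3$ and $p\ge1$. Every nonnegative solution of $u_t=\Delta u+\exp(u^p)$ with an interior blow-up point $a$ satisfies
\[
\limsup_{t\uparrow T}\int_{B_r(a)}u^{n(p-1)/2}\exp\big(\tfrac n2u^p\big)\dd x=\infty.
\]

\subsection{Optimality of Theorem B}

For $3\le n\le9$, Eberly and Troy \cite{ET} constructed smooth radial solutions of
\[
\Delta\varphi-\tfrac12y\cdot\nabla\varphi+\e^\varphi-1=0\qquad\text{in }\R^n
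\]
for which $\varphi(y)+2\log|y|$ is bounded as $|y|\to\infty$. The function
\[
u(x,t)=-\log(T-t)+\varphi\big(x/\sqrt{T-t}\big)
\]
solves $u_t=\Delta u+\e^u$, and $\e^u$ is comparable to $(T-t+|x|^2)^{-1}$. Interior gradient estimates show that it satisfies {\bf (P)}. Its critical integral over $B_1$ is comparable to $|\log(T-t)|$. So in these dimensions neither \eqref{eq:lower} nor \eqref{eq:log} can be improved.

\end{document}
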